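\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Equality in the arithmetic Hodge index theorem for nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
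\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $K$ be a number field and $f:X\to\Spec(O_K)$ an arithmetic variety. By this
we mean that $X$ is integral, $f$ is flat and projective, and $X_K$ is
geometrically integral. Put $d=\dim X_K$. A smooth Hermitian line bundle
$\ov L$ on $X$ is \emph{vertically nef} if $L$ is nef on every fiber of $f$ and
its curvature form is semipositive. We write $h_{\ov L}$ for its absolute height
function on $X(\ov K)$. The \emph{numerical dimension} $\nu(L_K)$ is the largest
$j$ for which $L_K^j$ is not numerically trivial.

Suppose first that $\nu(L_K)=0$. The Hodge index theorem of Faltings \cite{Fa},
Hriljac \cite{Hr} and Moriwaki \cite{Mo} then says that
$\ov L^2\cdot\ov H^{d-1}\le0$ for arithmetically ample $\ov H$, and that
equality forces $L_K$ to be torsion. Thus the vanishing of one real number
produces a section of a power of $L_K$.

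There are similar inequalities when $0<\nu(L_K)<d$. For example, Zhang's
theorem on successive minima \cite{Zh1} gives $\ov L^{d+1}\le 0$. Zhang
\cite{Zh3} has recently extended this to a larger class of metrics, so as to
include the arithmetic Bogomolov--Gieseker inequality. The meaning of equality
is a different matter, which was raised for vector bundles in
\cite[Question 3.3]{Mo}. When $\nu(L_K)=0$, it is settled by applying
Northcott's theorem to the powers of $L_K$. When $\nu(L_K)>0$, these powers do
not form a bounded family, and that argument is not available.

In this note we replace Northcott's theorem by reduction modulo a single prime.
We assume that $L$ is semiample on one closed fiber of $f$, which is automatic
when $\nu(L_K)=0$. In numerical dimension one we obtain the following answer.

\begin{thmA}
Let $X_K$ be smooth of dimension $d\ge2$, and let $\ov L$ be vertically nef with
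$\nu(L_K)=1$. Assume that $L$ is semiample on one closed fiber of $f$.
\begin{enumerate}
\item $L_K$ is semiample if and only if $h_{\ov L}$ is bounded below on
$X(\ov K)$.
\item If $d=2$, then $\ov L^3\le0$, and $\ov L^3=0$ if and only if $L_K$ is
semiample.
\end{enumerate}
\end{thmA}

So a fibration of one closed fiber forces a fibration of the generic fiber. No
such statement holds without arithmetic hypotheses: a nef line bundle can be
semiample modulo almost every prime without being semiample in characteristic
zero (cf.\ \cite{Ke}, \cite{Lan} and Section 3). For this reason Witaszek's
criterion for semiampleness in mixed characteristic \cite{Wi} has to assume
semiampleness of the generic fiber.

Theorem A comes from an estimate that is valid in every numerical dimension.
The general result is as follows.

\begin{thmB}
Let $\ov L$ be vertically nef, and assume that
$e=\inf_{x\in X(\ov K)}h_{\ov L}(x)$ is finite. Assume also that, for one prime
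$\fp$ of $O_K$ and one integer $m\ge1$, the restriction of $L^{\otimes m}$ to
$X\otimes O_K/\fp$ is generated by its global sections. Then every point
$x\in X(\ov K)$ with
\[
h_{\ov L}(x)<e+\frac{\log\#(O_K/\fp)}{(d+1)\,m\,[K:\QQ]}
\]
lies on a subvariety $Z\subset X_{\ov K}$ such that $\dim Z\ge d-\nu(L_K)$ and
$L$ is torsion on the normalization of $Z$.
\end{thmB}

Where the curvature form has maximal rank, its kernel defines a foliation of
dimension $d-\nu(L_K)$. In general there need be no compact subvariety of
positive dimension on which the curvature vanishes. Mumford's strictly nef line
bundle on a ruled surface is an example. Theorem B produces such a subvariety,
of at least the dimension of the leaves, through every point of small height.
In particular, under its hypotheses ampleness can be tested on curves
(Corollary \ref{cor:ample}).

These results have limits. For $2\le\nu(L_K)<d$ we do not prove that the
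subvarieties $Z$ cover $X_{\ov K}$ (Question \ref{q:abundance}). Nor do we prove
any new case of the standard conjectures of Gillet and Soul\'e \cite{GS} in
higher codimension.

The main step is to blow up the fiber, through the reduction of $x$, of the
morphism defined by $L^{\otimes m}$ modulo $\fp$. This keeps $\ov L$ vertically
nef, and lowers the height of $x$ by more than it lowers the height of $X$.
Small sections must then vanish at $x$ to high order. This last deduction is the
usual Siegel--Liouville argument of arithmetic algebraization theorems
(cf.\ \cite{Bo}).

\section{Proof of Theorem B}

We fix an embedding $\ov K\subset\CC$, and often write tensor products
additively. Let $Y$ be an arithmetic variety over $O_K$ whose generic fiber is
smooth of dimension $n\ge1$. For a vertically nef Hermitian $\QQ$-line bundle
$\ov M$ with $M_K$ ample, put
\[
h_{\ov M}(Y)=\frac{\ov M^{n+1}}{(n+1)\,[K:\QQ]\,M_K^n}.
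\]
We use two results of Zhang. The first is the arithmetic Hilbert--Samuel formula
\cite[Theorem 1.4]{Zh1} combined with Minkowski's theorem. The second is
\cite[Theorem 5.2]{Zh1}, and it also holds for semipositive adelic metrics
\cite[Theorem 1.10]{Zh2}.
\begin{itemize}
\item[(Z1)] If $t<h_{\ov M}(Y)$, then for some integer $a>0$ there is a non-zero
$s\in H^0(Y,aM)$ with $\|s\|_{\sup}\le \exp(-at)$ at every complex embedding
of $K$.
\item[(Z2)] For every Zariski dense subset $\Sigma\subset Y(\ov K)$,
\[
\inf_{y\in Y(\ov K)}h_{\ov M}(y)\le h_{\ov M}(Y)\le\sup_{y\in\Sigma}h_{\ov M}(y).
\]
\end{itemize}

Let $\ov L$ be vertically nef on $Y$, and let $\ov H$ be arithmetically ample in
the sense of \cite{Mo}. In particular $h_{\ov H}\ge0$. For rational
$0<\epsilon\le1$ we set
\[
h_\epsilon=h_{\ov L+\epsilon\ov H}(Y).
\]
The variety $Y_K$ has a Zariski dense set of points of bounded height: take a
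finite map to $\PP^n$, and the preimages of the points whose coordinates are
roots of unity. Hence (Z2) gives
\begin{equation}\label{eq:bounds}
\inf h_{\ov L}\le h_\epsilon\le C,
\end{equation}
with $C$ independent of $\epsilon$.

For a closed positive $(1,1)$-current $T$, we denote by $\mult_xT$ its Lelong
number at $x$, normalized to agree with the multiplicity for divisors. For
currents and their multiplier ideals $\JJ(T)$ we refer to \cite{De}. The
estimate behind both theorems is the following.

\begin{theorem}\label{thm:key}
With the notation above, assume that $L_K$ is not numerically trivial. Let
$\fa$ be a non-zero ideal of $O_K$ such that $L^{\otimes m}$ is generated by
global sections on $Y\otimes O_K/\fa$, and put
\[
\lambda=\frac{\log\#(O_K/\fa)}{m\,[K:\QQ]}.
\]
If $x\in Y(\ov K)$ satisfies
\[
h_{\ov L}(x)<\liminf_{\epsilon\to0}h_\epsilon+\frac{\lambda}{n+1},
\]
then $c_1(L_\CC)$ contains a closed positive current $T$ with $\mult_xT>0$.
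\end{theorem}

\begin{proof}
If we extend $K$ and $\fa$, then $\lambda$ and all heights are unchanged. If we
replace $\ov L$ by $m\ov L$ and $m$ by $1$, both sides of the assumed inequality
are multiplied by $m$. We may therefore assume that $m=1$ and that $x$ is a
section of $Y\to\Spec(O_K)$.

\medskip
\noindent\emph{Step 1. A new model.}
Put $A=O_K/\fa$ and $V=H^0(Y_A,L)$. Evaluation at $x$ is a surjection from $V$
onto $x^*L\otimes A\simeq A$. So $V=U\oplus At_0$, where $U$ is its kernel. Let
$I\subset\OO_Y$ be the ideal containing $\fa\OO_Y$ for which $IL/\fa L$ is the
subsheaf of $L|_{Y_A}$ generated by $U$. Then $I$ pulls back under $x$ to the
ideal $\fa$. Moreover $t_0$ trivializes $L$ on the subscheme defined by $I$.

Let $\pi:Y'\to Y$ be the blowing up of $I$. It is an isomorphism on generic
fibers. Write $I\OO_{Y'}=\OO(-E)$ and $\fa\OO_{Y'}=\OO(-F)$. The Cartier
divisors $E$ and $F-E$ are vertical and effective, and $\pi^*L$ is trivial on
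$E$. We put $\ov L'=\pi^*\ov L-E$, with the same metric as $\ov L$. Then
\begin{equation}\label{eq:point}
h_{\ov L'}(x)=h_{\ov L}(x)-\lambda .
\end{equation}

We claim that $\ov L'$ is vertically nef. Let $\Gamma$ be the normalization of a
curve in a closed fiber of $Y'$, and let $g:\Gamma\to Y$ be the induced map. The
line bundle $L'|_\Gamma$ is a quotient of the middle term of the exact sequence
\[
g^*(\fa L)\longrightarrow g^*(IL)\longrightarrow g^*(IL/\fa L)\longrightarrow0 .
\]
If $g^*(\fa L)\to L'|_\Gamma$ is not zero, then
$\deg L'|_\Gamma\ge\deg g^*L\ge0$. Otherwise $L'|_\Gamma$ is a quotient of the
globally generated sheaf $g^*(IL/\fa L)$, and again its degree is non-negative.
This proves the claim.

\medskip
\noindent\emph{Step 2. The height of the new model.}
Put $\ov M=\pi^*(\ov L+\epsilon\ov H)$ and $\ov M'=\ov M-E$. Both are vertically
nef, and
\[
\ov M^{n+1}-\ov M'^{\,n+1}=\sum_{j=0}^nE\cdot M^j\cdot M'^{\,n-j}.
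\]
Here an intersection number on a closed fiber carries the logarithm of the order
of the residue field as a weight. Since $F-E$ is effective, each term of the sum
is at most
\[
F\cdot M^j\cdot M'^{\,n-j}=\lambda\,[K:\QQ]\,M_K^n .
\]
The term with $j=n$ is much smaller. It equals $\epsilon^n\,E\cdot(\pi^*H)^n$,
because $\pi^*L$ is trivial on $E$. On the other hand
$M_K^n\ge n\epsilon^{n-1}L_K\cdot H_K^{n-1}$, and $L_K\cdot H_K^{n-1}>0$ because
$L_K$ is nef and not numerically trivial. Therefore
\[
h_{\ov M'}(Y')\ge h_\epsilon-\frac{n}{n+1}\lambda-O(\epsilon).
\]
By \eqref{eq:point} and the assumption on $x$, there is a $\delta>0$ such that
\[
h_{\ov M'}(Y')>h_{\ov M'}(x)+3\delta
\]
for all small $\epsilon$. For each such $\epsilon$, (Z1) gives an integer $a>0$
with $a\epsilon$ integral, and a non-zero section $s$ of
$aL'+a\epsilon\,\pi^*H$ on $Y'$, such that
\begin{equation}\label{eq:small}
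\log\|s\|_{\sup}\le-a\bigl(h_{\ov M'}(x)+3\delta\bigr)
\end{equation}
at every complex embedding.

\medskip
\noindent\emph{Step 3. The order of vanishing at $x$.}
We first make some choices that do not depend on $\epsilon$ or $s$. Let
$z_1,\dots,z_n$ be local parameters of $Y_K$ at $x$. Cover the section $x$ of
$Y'$ by finitely many affine open sets $U_i$ which meet it, and on which $L'$
and $\pi^*H$ are trivial. Choose finitely many generators of each $O_K$-algebra
$\OO(U_i)$. Their Taylor series $\sum g_\alpha z^\alpha$ are algebraic. By
Eisenstein's theorem there is an integer $N\ge1$ with
$N^{|\alpha|}g_\alpha\in O_K$ for all these generators and all $\alpha\ne0$.
Hence, if $\fq$ is a prime with $x(\fq)\in U_i$, every element of $\OO(U_i)$ has
its Taylor series in $O_{K,\fq}[[z_1/N,\dots,z_n/N]]$.

Next choose $0<\rho<1$ so small that, at every complex embedding, the $z_i$ are
coordinates on a closed polydisc of radius $\rho$ around $x$. We also require
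that, on this polydisc, the norms of fixed local frames of $L'$ and $H$ differ
from their values at $x$ by a factor of at most $\exp(\delta)$.

Let $r$ be the order of vanishing of $s_K$ at $x$, and let $s_\alpha$ be a
non-zero Taylor coefficient with $|\alpha|=r$. It is an element of $x^*(aM')_K$
that does not depend on the frames. By the choice of $N$, the element
$N^rs_\alpha$ belongs to $x^*(aM')$. By Cauchy's inequality,
\[
\|s_\alpha\|\le\rho^{-r}\exp(2a\delta)\,\|s\|_{\sup}
\]
at every embedding. The product formula and \eqref{eq:small} now give
\begin{align*}
a\,h_{\ov M'}(x)
&\ge-\frac1{[K:\QQ]}\sum_{\sigma:K\to\CC}\log\|N^rs_\alpha\|_\sigma\\
&\ge a\,h_{\ov M'}(x)+a\delta-r\log(N/\rho).
\end{align*}
Thus $r/a\ge\tau$, where $\tau=\delta/\log(N/\rho)>0$ is independent of
$\epsilon$.

The currents $a^{-1}[\operatorname{div}(s_\CC)]$ lie in the classes
$c_1(L_\CC)+\epsilon c_1(H_\CC)$, so their masses are bounded. Let $T$ be a weak
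limit of a subsequence as $\epsilon\to0$. Then $T$ lies in $c_1(L_\CC)$, and
$\mult_xT\ge\tau$ by upper semicontinuity of Lelong numbers.
\end{proof}

The next lemma turns such a current into a subvariety. It is a variant of
Demailly's self-intersection inequality \cite{De}. For related arguments in
numerical dimension one, see \cite{LP}. We need it on singular varieties, so we
give a proof.

\begin{lemma}\label{lem:lelong}
Let $Z$ be a complex projective variety of dimension $n$, let $L$ be a nef line
bundle on $Z$, and let $\mu:\widetilde Z\to Z$ be a resolution. Suppose that
$c_1(\mu^*L)$ contains a closed positive current $T$ with positive Lelong number
at a point above $x\in Z$. Then there is a subvariety $W\subset Z$ through $x$,
of codimension $c\ge1$, such that
\[
\nu(L|_W)\le\nu(L)-c .
\]
Moreover $W$ is the image of a subvariety of $\widetilde Z$ along which the
Lelong numbers of $T$ are bounded below by a positive constant.
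\end{lemma}

\begin{proof}
Recall Skoda's lemma: $\JJ(kT)_y$ is trivial if $k\mult_yT<1$, and its elements
always vanish at $y$ to order at least $k\mult_yT-n$.

Consider the irreducible components $\Gamma$ of the zero loci of the ideals
$\JJ(kT)$, for all $k\ge1$, such that $x\in\mu(\Gamma)$. There is at least one.
Choose one for which $W=\mu(\Gamma)$ has the largest dimension, and let $c\ge1$
be the codimension of $W$. By Skoda's lemma, the Lelong numbers of $T$ along
$\Gamma$ are at least some $\gamma>0$. For $k\ge0$ put
\[
\KK_k=\mu_*\bigl(\omega_{\widetilde Z}\otimes\JJ(kT)\bigr),
\qquad \mathcal Q_k=\KK_0/\KK_k .
\]
By the maximality of $\dim W$, the sheaf $\mathcal Q_k$ has finite length
$\ell_k$ at the generic point of $W$.

We first bound $\ell_k$ from below. Let $v$ be the order of vanishing along
$\Gamma$. It is a divisorial valuation with center $W$ on $Z$, so its residue
field has transcendence degree $c-1$ over $\CC(W)$. Hence the maximal ideal of
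$\OO_{Z,W}$ contains elements $g_1,\dots,g_c$, all of the same value $b$, such
that the residues of $g_2/g_1,\dots,g_c/g_1$ are algebraically independent over
$\CC(W)$. Filter the stalk $\KK_{0,W}$ by $v$, and fix a non-zero element $s_0$
of it. The elements $g^\alpha s_0$ with $|\alpha|=i$ are linearly independent
over $\CC(W)$ in the graded piece of order $bi+v(s_0)$. Since $v\ge k\gamma-n$
on $\KK_{k,W}$, we get
\begin{equation}\label{eq:length}
\ell_k\ge\Bigl(\frac{\gamma}{b}\Bigr)^{c}\frac{k^c}{c!}-O(k^{c-1}).
\end{equation}

We now bound $\ell_k$ from above. For every ample line bundle $B$ on $Z$,
\begin{equation}\label{eq:vanishing}
H^i(Z,\KK_j\otimes L^{\otimes k}\otimes B)=0\qquad(i>0,\ j=0\text{ or }k).
\end{equation}
For $j=0$ this follows from the Kawamata--Viehweg and Grauert--Riemenschneider
theorems. For $j=k$ it is the Koll\'ar--Nadel vanishing theorem of \cite{FM}.
That theorem says that $\mu_*(\omega_{\widetilde Z}\otimes G\otimes\JJ(h))
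\otimes B$ has no higher cohomology whenever $(G,h)$ is a line bundle with a
singular metric of semipositive curvature.

Let $B_0,B_1,\dots,B_{n-c}$ be very ample on $Z$, and let $B$ be their tensor
product. For a given $k$, let $S$ be the intersection of general members of
$|B_1|,\dots,|B_{n-c}|$. Their equations form a regular sequence on $\KK_0$,
$\KK_k$ and $\mathcal Q_k$. By \eqref{eq:vanishing} and the Koszul complex, the
sheaves $(\KK_j\otimes L^{\otimes k}\otimes B)|_S$ have no higher cohomology for
$j=0,k$. Each point of $W\cap S$ is isolated in the support of
$\mathcal Q_k|_S$, and this sheaf has length $\ell_k$ there. Therefore
\begin{align*}
\ell_k\,(W\cdot B_1\cdots B_{n-c})
&\le h^0\bigl((\mathcal Q_k\otimes L^{\otimes k}\otimes B)|_S\bigr)
\le\chi\bigl((\KK_0\otimes L^{\otimes k}\otimes B)|_S\bigr)\\
&=\frac{k^c}{c!}\,(L^c\cdot B_1\cdots B_{n-c})+O(k^{c-1}).
\end{align*}
Letting $k\to\infty$ and using \eqref{eq:length}, we obtain
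\[
(\gamma/b)^c\,(W\cdot B_1\cdots B_{n-c})\le L^c\cdot B_1\cdots B_{n-c}.
\]
By homogeneity and continuity this holds for all nef classes $B_i$. Take
$\nu(L|_W)$ of them equal to $L$ and the others ample. The left side is then
positive, so $c+\nu(L|_W)\le\nu(L)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Among the subvarieties $Z\subset X_{\ov K}$ through $x$ with
\[
\dim Z-\nu(L|_Z)\ge d-\nu(L_K),
\]
choose one of smallest dimension $n$. If $n=0$ there is nothing to prove, so let
$n\ge1$. After extending $K$, we can find an arithmetic variety $Y$ over $O_K$
and a morphism $Y\to X$ such that $Y_{\ov K}$ is a resolution of $Z$. Pull
$\ov L$ back to $Y$, and choose an arithmetically ample $\ov H$ on $Y$. By
\eqref{eq:bounds} we have $e\le h_\epsilon\le C$.

Suppose that $L|_Z$ is not numerically trivial. Let $\fa$ be the ideal generated
by $\fp$ in the new $O_K$. Since $n\le d$, Theorem \ref{thm:key} applies to any
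point of $Y(\ov K)$ above $x$. Lemma \ref{lem:lelong} then gives a subvariety
$W\subsetneq Z_\CC$ through $x$ with
\[
\dim W-\nu(L|_W)\ge\dim Z-\nu(L|_Z).
\]
By spreading $W$ out and specializing, we obtain a subvariety of $Z$ through
$x$, defined over $\ov K$, with the same dimension and the same intersection
numbers. This contradicts the choice of $Z$.

Thus $L|_Z$ is numerically trivial, and $n\ge d-\nu(L_K)$. Now
$(L_K+\epsilon H_K)^n=\epsilon^nH_K^n$ on $Y_K$. Since $h_\epsilon$ is bounded,
$(\ov L+\epsilon\ov H)^{n+1}=O(\epsilon^n)$. The coefficient of $\epsilon^{n-1}$
gives $\ov L^2\cdot\ov H^{n-1}=0$. By the equality case of Moriwaki's theorem
\cite[Theorem 1.1]{Mo}, $L$ is torsion on $Y_K$. Hence it is torsion on the
normalization of $Z$.
\end{proof}

\section{Proof of Theorem A}

We need one fact from complex geometry. It is a special case of a theorem of
Koike \cite{Ko}. We include a short proof based on Enoki's injectivity theorem
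\cite{En}: if $G$ is a line bundle with a smooth semipositive metric on a
compact K\"ahler manifold $S$, then multiplication by a non-zero section of
$G^{\otimes j}$ is injective on $H^q(S,\omega_S\otimes G^{\otimes k})$ for all
$q$ and all $j,k\ge1$.

\begin{lemma}\label{lem:enoki}
Let $D\ne0$ be an effective divisor on a smooth complex projective surface $S$.
Assume that $\OO_S(D)$ has a smooth semipositive metric and that $\OO_D(D)$ is
torsion in $\Pic(D)$. Then there is a morphism $g:S\to B$ onto a smooth curve,
with connected fibers, such that $D$ is a rational combination of fibers of $g$.
\end{lemma}

\begin{proof}
For $j,k\ge1$ put $G_{k,j}=\OO_S(-kD)/\OO_S(-(k+j)D)$. By Enoki's theorem and
Serre duality, $H^1(S,-(k+j)D)\to H^1(S,-kD)$ is surjective. Since
$H^0(S,-kD)=0$, it follows that
\[
h^0(G_{k,j})=h^1(S,-(k+j)D)-h^1(S,-kD).
\]
So $h^0$ is additive on the sequence
$0\to G_{k+1,j-1}\to G_{k,j}\to G_{k,1}\to0$. Hence
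$H^0(G_{k,j})\to H^0(G_{k,1})$ is surjective.

Let $r$ be the order of $\OO_D(D)$, and let $l\ge1$. A nowhere vanishing section
of $G_{r,1}$ lifts to a section $w$ which trivializes $\OO_S(-rD)$ on the scheme
$lrD$. The functions $1,w,\dots,w^{l-1}$ on $lrD$ are linearly independent, and
$\OO_{lrD}(lrD)$ is trivial. The sequence
\[
0\to\OO_S\to\OO_S(lrD)\to\OO_{lrD}(lrD)\to0
\]
therefore gives $h^0(S,lrD)\ge1+l-h^1(S,\OO_S)$.

For large $l$ the moving part $P$ of $|lrD|$ is thus non-zero. As $D$ is nef and
$D^2=0$, we have $P\cdot D=P^2=0$. So $|P|$ has no base points and maps $S$ onto
a curve. Let $g$ be its Stein factorization. The divisor $D$ is vertical for $g$
and $D^2=0$, so the assertion follows from Zariski's lemma.
\end{proof}

\medskip
\noindent\textbf{Proof of (2).}
Here $(L_K+\epsilon H_K)^2=2\epsilon L_K\cdot H_K+\epsilon^2H_K^2$ tends to
zero. So \eqref{eq:bounds} shows that $\ov L^3\le0$, with equality if
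$h_{\ov L}$ is bounded below. The height is bounded below if $L_K$ is semiample.
It remains to assume $\ov L^3=0$ and to prove that $L_K$ is semiample. We extend
$K$ and replace $\ov L$ by a multiple whenever convenient.

\medskip
\noindent\emph{Step 1. $L_K$ is numerically equivalent to an effective
$\QQ$-divisor.}
Since $\ov L^3=0$ and $L_K\cdot H_K>0$, the numbers $h_\epsilon$ have a finite
limit $h_0$. By \eqref{eq:bounds}, $\inf h_{\ov L}\le h_0$. So some point $x$
satisfies the assumption of Theorem \ref{thm:key}.

Apply Lemma \ref{lem:lelong} with $\mu$ the identity. Since $\nu(L_K)=1$, the
subvariety $W$ is a curve. By Siu's decomposition, $L_K-\gamma W$ is
pseudo-effective for some rational $\gamma>0$. After specializing, we may assume
that $W$ is defined over $\ov K$. Let $L_K-\gamma W=P+N$ be the Zariski
decomposition. From $L_K^2=0$ we get $L_K\cdot P=0$. Since $P^2\ge0$, the
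geometric Hodge index theorem gives $P\equiv cL_K$ with $c\in\QQ$. Intersecting
with $H_K$ shows that $c<1$. Thus $L_K\equiv(1-c)^{-1}(N+\gamma W)$.

\medskip
From now on we use only that $\ov L$ is vertically nef and $\ov L^3=0$. These
properties are preserved by generically finite pull-back, and semiampleness
descends under surjective morphisms of normal projective varieties. We take a
log resolution, and then a Kawamata covering \cite[Proposition 4.1.12]{La} which
makes all the multiplicities equal. In this way we may assume that
\[
L_K=\OO(bD)\otimes M,\qquad M\in\Pic^0(X_K),
\]
where $b\ge1$ and $D=\sum D_i$ is a non-zero \emph{reduced} divisor with simple
normal crossings. We assume that its components are geometrically irreducible
and that its nodes are rational over $K$. Note that $L_K\cdot D_i=0$ for all
$i$.

\medskip
\noindent\emph{Step 2. $L_K$ and $M$ are torsion on each $D_i$.}
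We use the adelic metrics of \cite{Zh2}. The bundle $M$ comes from the Albanese
variety, and we give it the pull-back $\ov M$ of the canonical adelic metric.
Let $\ov N$ be the pull-back of a symmetric ample bundle on the Albanese
variety, with its canonical metric. Then $\ov N+j\ov M$ is semipositive for
every integer $j$, since up to constants it comes from a translate of that
bundle.

This has two consequences. First, if $\ov P$ is semipositive, the measure
$c_1(\ov N+j\ov M)_v\,c_1(\ov P)_v$ is non-negative for all $j$, at every place
$v$. So $c_1(\ov M)_v\,c_1(\ov P)_v=0$, and by linearity the same holds for
differences of semipositive bundles. Second, the upper bound in (Z2) applies to
$\pm\ov M+\epsilon(\ov H+\ov N)$. Letting $\epsilon\to0$ gives
$\pm\ov M^3\le0$, so $\ov M^3=0$.

The measure $c_1(\ov L)_v^2$ also vanishes, because it is non-negative of total
mass $L_K^2=0$. Now $\ov L-\ov M$ has a section with divisor $bD$. In the
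induction formula for intersection numbers \cite{CT}, all the local integrals
are taken against the measures just considered, so they vanish. We obtain
\begin{align*}
0=\ov L^3-\ov M^3
&=(\ov L-\ov M)\cdot(\ov L^2+\ov L\cdot\ov M+\ov M^2)\\
&=\frac b2\sum_i\Bigl((\ov L|_{D_i})^2+(\ov M|_{D_i})^2
+\bigl((\ov L+\ov M)|_{D_i}\bigr)^2\Bigr).
\end{align*}
All these bundles have degree zero on $D_i$. We apply the Faltings--Hriljac
theorem in its adelic form \cite[Theorem 3.2]{YZ}: each square is non-positive,
and it vanishes only if a power of the metrized bundle is pulled back from
$\Spec(K)$. Hence, after passing to a multiple, $M|_{D_i}$ is trivial, and
$L|_{D_i}$ has a trivializing section $u_i$ whose norm is constant at every
place.

\medskip
\noindent\emph{Step 3. $\OO_D(D)$ is torsion.}
The bundle $L|_D$ is determined by the products of the ratios $u_i/u_j\in K^*$
at the nodes, taken along the cycles of the dual graph of $D$. By Step 2, each
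such product has absolute value $1$ at every place. It is therefore a root of
unity, and $L|_D$ is torsion.

Let $A$ be the identity component of the kernel of
$\Pic^0(X_K)\to\prod_i\Pic^0(D_i)$. After passing to a multiple, $M$ lies in
$A$. Restriction to $D$ maps the abelian variety $A$ into the kernel of
$\Pic^0(D)\to\prod_i\Pic^0(D_i)$, which is a torus. So this map is zero, and
$M|_D$ is trivial. Hence $\OO_D(bD)=L|_D$ is torsion.

\medskip
\noindent\emph{Step 4. Conclusion.}
Since $M_\CC$ has a flat metric, $\OO(D)_\CC$ has a smooth semipositive metric.
Lemma \ref{lem:enoki} gives a fibration $g:X_\CC\to B$ such that $D$ is a
rational combination of fibers. Let $\alpha:X_K\to A^\vee$ be the Albanese map
followed by the dual of the inclusion $A\subset\Pic^0(X_K)$. The bundle $M$ is a
pull-back under $\alpha$, and $\alpha$ contracts every $D_i$. So the pull-back
under $\alpha$ of an ample class has degree zero on the fibers of $g$, and
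$\alpha_\CC$ factors through $g$. Thus a power of $L_\CC$ is the pull-back of a
line bundle of positive degree on $B$. Hence $L_K$ is semiample. \qed

\medskip
\noindent\textbf{Proof of (1).}
A semiample line bundle has height bounded below. We prove the converse by
induction on $d$. The case $d=2$ is contained in the proof of (2).

Let $d\ge3$, and let $S\subset X_K$ be a smooth ample divisor. Its closure in
$X$ inherits all the hypotheses, so $L|_S$ is semiample by induction. We show
that sections extend from $S$ by adapting the K\"ahler metric to the curvature,
a device that is also used in \cite{Zh3}.

Let $\omega$ be the curvature form of $\ov L$ on $X_\CC$, and let $\theta$ be a
K\"ahler form in $c_1(\OO(S))$. Since $\omega\ge0$ and
$\int\omega^2\wedge\theta^{d-2}=0$, the form $\omega$ has rank at most one at
every point. Let $k\ge1$. With respect to the K\"ahler form $\theta+2k\omega$,
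the curvature $\theta-k\omega$ of $S-kL$ has $d-1$ eigenvalues equal to $1$, and
the remaining one is greater than $-1/2$. As $d-1\ge2$, the sum of any $d-1$ of
them is positive. The Bochner--Kodaira--Nakano inequality gives
$H^{d-1}(X_\CC,K_{X_\CC}+S-kL)=0$. By Serre duality, $H^1(X_K,kL-S)=0$.

Thus $H^0(X_K,kL)\to H^0(S,kL)$ is surjective. For suitable $k$, the base locus
of $|kL_K|$ misses the ample divisor $S$, so it is finite. By the
Zariski--Fujita theorem \cite[Remark 2.1.32]{La}, $L_K$ is semiample. \qed

\section{Variants of Theorems A and B}

We first record two consequences. In the first one, the Nakai--Moishezon
criterion has to be checked only on curves.

\begin{corollary}\label{cor:ample}
Let $\ov L$ be vertically nef, with $h_{\ov L}$ bounded below, and let $L$ be
semiample on one closed fiber. If $L_K$ has positive degree on every curve in
$X_{\ov K}$, then $L_K$ is ample.
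\end{corollary}

\begin{proof}
Otherwise, by the Nakai--Moishezon criterion, there is a subvariety
$V\subset X_{\ov K}$ with $\nu(L|_V)<\dim V$. Extend $K$ and apply Theorem B to
the closure of $V$. We obtain a subvariety of positive dimension on which $L$ is
numerically trivial, a contradiction.
\end{proof}

The second is a form of Witaszek's criterion which makes no assumption on
sections over the generic fiber.

\begin{corollary}
Let $X_K$ be smooth of dimension at least $2$, and let $\ov L$ be vertically nef
with $\nu(L_K)=1$. Then $L$ is $f$-semiample if and only if $L$ is semiample on
every closed fiber and $h_{\ov L}$ is bounded below.
\end{corollary}

\begin{proof}
By \cite{Wi}, a line bundle on $X$ is $f$-semiample if and only if it is
semiample on the generic fiber and on every closed fiber. Now apply
Theorem A(1).
\end{proof}

The following examples show the role of the three hypotheses: the condition on
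heights, the semipositivity of the metric, and the condition on a closed fiber.

\begin{example}
Let $C$ be a regular arithmetic surface. Let $\ov M$ be a Hermitian line bundle
on $C$ with a flat metric and of degree zero on every vertical curve, such that
$M_K$ is not torsion. On $C\times\PP^1$ put $\ov L=\ov M\boxtimes\ov{\OO(1)}$,
with the Fubini--Study metric on the second factor. Then $\ov L$ is vertically
nef with $\nu(L_K)=1$, and $L$ is semiample on every smooth closed fiber. But no
power of $L_K$ has a section. Here $\ov L^3=3\ov M^2<0$.
\end{example}

\begin{example}
Let $V$ be an extension of $\OO$ by $\OO$ on a model of an elliptic curve, and
suppose that $V_K$ does not split. Let $L=\OO(1)$ on $\PP(V)$. It is nef on
every fiber. It is semiample on every smooth closed fiber, because
multiplication by the residue characteristic splits $V$ there. Moreover
$L_K=\OO(\Sigma)$ for a curve $\Sigma$ on which $L_K$ is trivial, so its height
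is bounded below. But $h^0(kL_K)=1$ for all $k\ge0$. In this example $L_\CC$ has
no smooth semipositive metric \cite[Example 1.7]{DPS}.
\end{example}

\begin{example}\label{ex:kuga}
Let $X\to C$ be a projective abelian scheme of relative dimension $2$ over an
arithmetic surface, and suppose that $X_K\to C_K$ has no isotrivial factor.
Integral models of quaternionic Shimura curves give such families. Let $\ov L$
be relatively ample, symmetric and rigidified, with its canonical metric. The
relation $[2]^*\ov L=4\ov L$ implies that $\ov L$ is vertically nef, that
$\nu(L_K)=2$, and that $h_{\ov L}$ is the fiberwise N\'eron--Tate height. By the
Lang--N\'eron theorem, the only curves of degree zero for $L_K$ are the torsion
multisections. There are points of arbitrarily small positive height, and they
lie on no such curve. So Theorem B fails, with any positive gap, if the
condition on a closed fiber is omitted.
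\end{example}

We end with two questions. The first asks whether the subvarieties of Theorem B
are always the fibers of a rational map.

\begin{question}\label{q:abundance}
Under the hypotheses of Theorem B, with $X_K$ normal, is the Iitaka dimension of
$L_K$ equal to $\nu(L_K)$?
\end{question}

This is clear for $\nu(L_K)=d$. After passing to a resolution, it holds for
$\nu(L_K)=0$ by \cite{Mo} and for $\nu(L_K)=1$ by Theorem A. In particular it
holds when $d\le2$.

Example \ref{ex:kuga} has numerical dimension two, and we know of no similar
example in numerical dimension one.

\begin{question}
Does Theorem A remain true without the condition on a closed fiber?
\end{question}

By Theorem A, this amounts to asking whether the arithmetic hypotheses force $L$
to be semiample modulo some prime. Nefness alone does not imply semiampleness on
a surface over a finite field \cite{To}.

\end{document}
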